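\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}

\title{\textbf{Hamiltonian engineering via pulses:\\ sharp bounds for qubit networks}}
\author{Claude}
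\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective Hamiltonians that ideal pulses produce from a given drift form an orbitope. For qubit networks, Beschastnyi, Patel and Tinoco showed that this orbitope contains a body defined by an $\ell^1$ condition on the couplings. We replace their condition by Euclidean and spectral ones. Under full single-qubit control we compute the exact inradius for every coupling on a bipartite graph, and for the Heisenberg coupling on every graph. It equals the inradius for two qubits, whatever the size of the network. For exchange couplings under one-axis control, the exact inradius is a function of the clique number. In that case an explicit martingale realizes any target with time overhead at most the spectral radius of its matrix of coupling strengths, which is exactly optimal for a large class of targets. For all remaining couplings we obtain spectral conditions, and under full control we determine the inradius up to an absolute constant.
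\end{abstract}

\section{Introduction}

Consider a quantum system governed by
\[
i\dot U=\Big(H_0+\sum_j u_jH_j\Big)U,\qquad U(0)=I,
\]
with unbounded real controls $u_j$. The controls generate a compact group $G$ of instantaneous pulses, with Lie algebra $\mathfrak g$. Alternating pulses with free evolution gives the effective Hamiltonians $\conv(\Ad_GH_0)+\mathfrak g$. Beschastnyi, Patel and Tinoco~\cite{BPT} compute the affine hull of the orbitope $\conv(\Ad_GH_0)$ for qubit networks and exhibit a convex body inside it. Their construction serves one coupling at a time, so the strength it guarantees per coupling is inversely proportional to the number of couplings. This leads to the question we study:
\begin{center}
\textit{How strong can the engineered couplings be when all of them act at once?}
\end{center}

For two qubits the answer is known~\cite{Bennett,MT}. For an all-to-all Ising drift, Wocjan, Janzing and Beth~\cite{WJB} bounded the time overhead from below by an eigenvalue and from above by a weighted chromatic index. Linear programming methods for qubits and fermions were developed in~\cite{BHK,KZMK}. For Pauli pulses, Garcia-de-Andoin and Sanz~\cite{GS} give the bound $\sqrt3$ times the Euclidean norm of the ratios of target to drift coefficients. It applies when every Pauli term of the target occurs in the drift.

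The closest recent work is that of Friese, Kum, Harrow and Kliesch~\cite{FKHK}. They identify engineering by phase pulses with membership in the complex cut polytope~\cite{SSA}, and prove that this problem is NP-hard. Using Krivine-type rounding, they obtain run time bounds of Euclidean type and an approximation ratio $O(\sqrt m)$ for $m$ couplings. Gaussian rounding to phases damps small correlations by the factor $\pi/4$, and this loss is paid in run time. We use a rounding with no loss, together with optimality conditions that involve two sites at a time. These tools give exact constants, including for non-abelian pulse groups.

We now describe the setting of~\cite{BPT}. Let $\Gamma$ be a graph on $N$ qubits with at least one edge, and let
\begin{equation}\label{eq:drift}
H_0=\omega\sum_jZ_j+\sum_{j\sim k}(\beta X_jX_k+\gamma Y_jY_k+\delta Z_jZ_k),\qquad(\beta,\gamma,\delta)\ne0 .
\end{equation}
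Sums over $j\sim k$ count each edge once. There are two cases.

\emph{With $X$-controls}, the control Hamiltonians are the $X_j$. Put $P_j=Z_j-iY_j$, and write $\re O=(O+O^\dagger)/2$. The targets are
\begin{equation}\label{eq:targetX}
\beta\sum_{j\sim k}X_jX_k+\re\Big(\omega\sum_jc_jP_j+\frac{\delta-\gamma}2\sum_{j\sim k}c^+_{jk}P_jP_k+\frac{\delta+\gamma}2\sum_{j\sim k}c^-_{jk}P_jP_k^\dagger\Big).
\end{equation}
The coefficients are complex, and those with a vanishing prefactor are omitted. By~\cite[Theorem 1.6]{BPT}, the target can be engineered if the moduli of its coefficients sum to at most $1$.

\emph{With $X,Y$ controls}, the control Hamiltonians are the $X_j$ and $Y_j$, and all single-qubit terms are free. The targets are
\begin{equation}\label{eq:targetXY}
\sum_{j\sim k}\sum_{l,m=1}^3(a_{jk})_{lm}\,\sigma_{l,j}\sigma_{m,k},\qquad(\sigma_1,\sigma_2,\sigma_3)=(X,Y,Z),
\end{equation}
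with real $3\times3$ matrices $a_{jk}=a_{kj}^T$. We write $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_*$ for the sum of the singular values. Let $s_1\ge s_2\ge s_3$ be the numbers $|\beta|,|\gamma|,|\delta|$ in decreasing order. The sufficient condition of~\cite[Theorem 1.6]{BPT} is
\begin{equation}\label{eq:old}
\sum_{j\sim k}\|a_{jk}\|\le R,\qquad R:=\min\Big\{s_1,\ \frac{s_1+s_2-s_3}{\sqrt3}\Big\}.
\end{equation}

\begin{definition}
In either case, let $\cK$ be the set of coefficient vectors of the effective Hamiltonians. The \emph{overhead} of a coefficient vector $c$ is $T(c)=\inf\{T>0:c/T\in\cK\}$. The \emph{inradius} $r$ is the radius of the largest Euclidean ball about $0$ contained in $\cK$.
\end{definition}

Thus a target can be engineered exactly when $T\le1$, and $1/r$ is the best constant in a bound on $T$ by the Euclidean norm.

For nonnegative edge weights $w$, let $\rho(w)$ be the spectral radius of the weighted adjacency matrix:
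\[
\rho(w)=\max_{|x|=1}\,2\sum_{j\sim k}w_{jk}x_jx_k .
\]
It is at most $\sum_{j\sim k}w_{jk}$, and at most the largest weighted degree. For an integer $q\ge2$ put
\[
\kappa_q=\sqrt{\frac q{2(q-1)}}\in\Big(\frac1{\sqrt2},1\Big].
\]

Our first result concerns $X$-controls. If $\omega\ne0$, let $\hat\Gamma$ be $\Gamma$ with an extra vertex $0$ joined to all qubits. Otherwise let $\hat\Gamma=\Gamma$.

\begin{theorem}\label{thm:X}
For a target~\eqref{eq:targetX}, put weights $w_{j0}=|c_j|$ and $w_{jk}=\max\{|c^+_{jk}|,|c^-_{jk}|\}$ on $\hat\Gamma$, with omitted coefficients read as zero.
\begin{enumerate}
\item If $\gamma=\delta\ne0$, then $T(c)\le\rho(w)$ and $r=\kappa_q$, where $q$ is the clique number of $\hat\Gamma$.
\item If moreover $\Gamma$ is complete, then $T(c)=\rho(w)$ whenever $w$ is supported on a forest, or all coefficients are nonpositive, or all are nonnegative and $w$ has bipartite support.
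\item For arbitrary $\gamma,\delta$ we have $T(c)\le2\rho(w)$.
\end{enumerate}
\end{theorem}

In item 2 the eigenvalue lower bound of~\cite{WJB} is attained. Items 1 and 2 come from a statement about the complex cut polytope, Theorem~\ref{thm:torus}, which also covers the continuous phase pulses of~\cite{FKHK} and an arbitrary drift under a maximal torus.

For $X,Y$ controls, we call the coupling \emph{Heisenberg} if $\beta=\gamma=\delta$, and \emph{Ising} if $s_2=0$.

\begin{theorem}\label{thm:ball}
Consider $X,Y$ controls, and let $q$ be the clique number of $\Gamma$.
\begin{enumerate}
\item If $\Gamma$ is bipartite, or if the coupling is Heisenberg, then $r=R$. That is, the target~\eqref{eq:targetXY} can be engineered whenever
\[
\sum_{j\sim k}\|a_{jk}\|^2\le R^2,
\]
and $R$ cannot be increased.
\item For every graph and every coupling,
\[
\frac R{\sqrt{12}}<\frac{\kappa_qs_1}{\sqrt6}\le r\le R .
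\]
For an Ising coupling we also have $r\le\kappa_qs_1/\sqrt3$.
\end{enumerate}
\end{theorem}

So in item 1 the $\ell^1$ norm in~\eqref{eq:old} becomes an $\ell^2$ norm with the same constant. The Ising bound shows that this is false for general networks, as soon as $\Gamma$ contains a triangle. For comparison, rotating an Ising drift to the axis $(1,1,1)/\sqrt3$ and applying~\cite{GS} gives $r\ge s_1/\sqrt{27}$. Theorem~\ref{thm:ball} gives $r>s_1/\sqrt{12}$ on all graphs and $r=s_1/\sqrt3$ on bipartite ones.

For targets spread over a large network, the following conditions are more useful.

\begin{theorem}\label{thm:spectral}
Consider $X,Y$ controls on any graph.
\begin{enumerate}
\item For a Heisenberg coupling, $T(a)\le\rho(\|a_{jk}\|)/R$.
\item For the exchange coupling $\beta=\gamma$, $\delta=0$, we have $T(a)\le\rho(\|a_{jk}\|_*)/|\beta|$.
\item For every coupling, $T(a)\le2\rho(\|a_{jk}\|_*)/s_1$.
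\end{enumerate}
The constants in items 1 and 2 are optimal on every graph.
\end{theorem}

For example, on a Heisenberg square lattice every edge can carry an arbitrary interaction of norm $R/4$ at the same time. Condition~\eqref{eq:old} allows $R$ divided by the number of edges.

\begin{remark}
We do not determine the exact inradius outside Theorem~\ref{thm:X}(1) and Theorem~\ref{thm:ball}(1). For Ising couplings on non-bipartite graphs, a factor $\sqrt2$ remains open. The factors $2$ in Theorems~\ref{thm:X}(3) and~\ref{thm:spectral}(3) are not claimed to be optimal. Theorem~\ref{thm:X} and items 2 and 3 of Theorem~\ref{thm:spectral} come with an explicit pulse sampler. The other results are proved by duality and give no algorithm.
\end{remark}

Section~\ref{sec:coordinates} writes the orbitopes in coordinates, and Section~\ref{sec:spheres} contains the two main tools. Section~\ref{sec:applications} proves the theorems, except for the Heisenberg coupling, which is treated in the appendix.

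\section{The orbitope of effective Hamiltonians in coordinates}\label{sec:coordinates}

A rotation about $X_j$ multiplies $P_j$ by an arbitrary phase $z_j$, and $H_0$ is the Hamiltonian~\eqref{eq:targetX} with all coefficients equal to $1$. For $X$-controls, therefore,
\begin{equation}\label{eq:KX}
\cK=\conv\{(c_j,c^+_{jk},c^-_{jk})=(z_j,\ z_jz_k,\ z_j\bar z_k):\ |z_j|=1\}.
\end{equation}
With $X,Y$ controls, each qubit undergoes an arbitrary rotation of its Pauli vector. Writing $A=\diag(\beta,\gamma,\delta)$, we get
\begin{equation}\label{eq:KXY}
\cK=\cK_A:=\conv\{(Q_jAQ_k^T)_{j\sim k}:\ Q_j\in SO(3)\}.
\end{equation}
All random variables below take finitely many values, so expectations are convex combinations.

\begin{lemma}\label{lem:fill}
The set~\eqref{eq:KX} is unchanged if we allow $|z_j|\le1$. The set~\eqref{eq:KXY} is unchanged if we allow $Q_j\in\conv SO(3)$. The set $\conv SO(3)$ contains $ue^T$ whenever $|u|\le1=|e|$. Every $3\times2$ matrix of operator norm at most $1$ forms the first two columns of an element of $\conv SO(3)$.
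\end{lemma}

\begin{proof}
Replace the variable at each site, independently, by a random phase or rotation with that mean. Each coefficient involves distinct sites and is real-linear in each, so its expectation is unchanged.

If $|u|=1$ and $Q$ is a rotation with $Qe=u$, then $ue^T$ is the average of $Q$ and $Q(2ee^T-I)$. The case $|u|<1$ follows by convexity. Finally, writing singular values as averages of $\pm1$ expresses a $3\times2$ contraction as an average of isometries, and each isometry extends to a rotation.
\end{proof}

The orbitope of the unit Ising coupling is $\cK_{\rm Is}=\conv\{(u_ju_k^T)_{j\sim k}:|u_j|\le1\}$. Take $Q_j=u_je^T$, where $e$ is a coordinate vector with $|e^TAe|=s_1$. Lemma~\ref{lem:fill} gives
\begin{equation}\label{eq:toIsing}
\cK_A\supseteq\pm s_1\cK_{\rm Is}\quad\text{for one choice of sign.}
\end{equation}

For a family $W=(W_{jk})_{j\sim k}$ with $W_{kj}=W_{jk}^T$, put $\|W\|^2=\sum_{j\sim k}\|W_{jk}\|^2$ and
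\[
h(W)=\max_{a\in\cK}\sum_{j\sim k}\langle W_{jk},a_{jk}\rangle .
\]
Then $r=\min_{W\ne0}h(W)/\|W\|$.

We use two published results. In the first, $s_1(M)\ge s_2(M)\ge\dots$ denote the singular values of $M$.

\begin{proposition}[Miranda--Thompson~\cite{MT}]\label{prop:MT}
A real $3\times3$ matrix $M$ lies in $\conv\{QAQ'^T:Q,Q'\in SO(3)\}$ if and only if $s_1(M)\le s_1$ and, for both signs,
\[
s_1(M)+s_2(M)\pm\sign(\det M)s_3(M)\le s_1+s_2\pm\sign(\det A)s_3 .
\]
\end{proposition}

Applying this on one edge to multiples of $e_1e_1^T$ and of $\pm I$ shows that
\begin{equation}\label{eq:upper}
r\le R\quad\text{on every graph.}
\end{equation}

The second is the Motzkin--Straus inequality~\cite{MS}: on a graph with clique number $q\ge2$, and for $y_j\ge0$,
\begin{equation}\label{eq:MS}
\sum_{j\sim k}y_jy_k\le\frac1{4\kappa_q^2}\Big(\sum_jy_j\Big)^2 .
\end{equation}
As in Nikiforov~\cite{Nik}, the Cauchy--Schwarz inequality and~\eqref{eq:MS} with $y_j=x_j^2$ give
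\begin{equation}\label{eq:Nik}
\rho(w)\le\frac1{\kappa_q}\Big(\sum_{j\sim k}w_{jk}^2\Big)^{1/2}.
\end{equation}

\section{Orbitopes of products of spheres}\label{sec:spheres}

Our first tool produces unit vectors with prescribed correlations. It starts from the standard splitting of a scaled diagonally dominant matrix into rank-one terms supported on two indices~\cite{BCPT}. It then merges these terms one at a time. A merging step is possible because one complex parameter can satisfy two real quadratic constraints, the fact behind the rank-one results of~\cite{BE,HZ}.

\begin{theorem}\label{thm:martingale}
Let matrices $B_{jk}=B_{kj}^*\in\C^{d_j\times d_k}$ be given on the edges of a graph, with $\rho(\|B_{jk}\|_*)\le1$. Then there are random unit vectors $\zeta_j\in\C^{d_j}$ with $\E\,\zeta_j\zeta_k^*=B_{jk}$ on every edge.
\end{theorem}

\begin{proof}
Put $w_{jk}=\|B_{jk}\|_*$. Perron vectors of the connected components of the support of $w$ give numbers $x_j>0$ with $\sum_kw_{jk}x_k\le x_j$.

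For each edge, and each term $s\,uv^*$ with $s>0$ in a singular value decomposition of $B_{jk}$, form the vector $\xi\in\bigoplus_l\C^{d_l}$ whose only nonzero blocks are
\[
\xi_j=\sqrt{sx_k/x_j}\;u,\qquad\xi_k=\sqrt{sx_j/x_k}\;v .
\]
The squared lengths of the blocks at $j$ add up to $\sum_kw_{jk}x_k/x_j\le1$. Make up any deficit with a further vector supported at $j$ alone. We obtain vectors $\xi^1,\dots,\xi^L$, each with at most two nonzero blocks, such that
\begin{equation}\label{eq:split}
\sum_n|\xi^n_j|^2=1,\qquad\sum_n\xi^n_j(\xi^n_k)^*=B_{jk}.
\end{equation}

Start from $\zeta=0$ and process the vectors $\xi=\xi^n$ in turn. For each nonzero block of $\xi$ put $g_j=\zeta_j^*\xi_j/|\xi_j|^2$. There are at most two such numbers, so we can choose $\phi$ for which $\re(e^{i\phi}g_j)$ has a common value $g$. The equation
\[
\tau^2+2g\tau=1
\]
has one positive and one negative root. Let $\tau$ be one of the two roots, with probabilities chosen so that $\E\tau=0$. The equation then gives $\E\tau^2=1$. Replace $\zeta$ by $\zeta'=\zeta+\tau e^{i\phi}\xi$.

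For either root and for every $j$,
\[
|\zeta_j'|^2=|\zeta_j|^2+(\tau^2+2g\tau)|\xi_j|^2=|\zeta_j|^2+|\xi_j|^2 .
\]
Also $\E[\zeta'\zeta'^*\mid\zeta]=\zeta\zeta^*+\xi\xi^*$. By~\eqref{eq:split}, the vector obtained after $L$ steps has unit blocks and the required correlations.
\end{proof}

For bounded $d_j$, once the numbers $x_j$ are known, one sample costs a number of arithmetic operations linear in the size of the graph.

The second tool extracts information from a maximizer by moving two sites. It is a version of Yuan's observation~\cite{Yuan} that, with two quadratic constraints, the Hessian of the Lagrangian at a global optimum has at most one eigenvalue of the wrong sign.

\begin{lemma}\label{lem:two}
Let $d\ge2$, let $u,v\in\R^d$ be unit vectors, and let $\lambda,\mu\ge0$. Suppose that a real $d\times d$ matrix $M$ satisfies
\[
2p^TMp'\le\lambda|p|^2+\mu|p'|^2\qquad\text{whenever }|u+p|=|v+p'|=1 .
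\]
Then $s_2(M)^2\le\lambda\mu$.
\end{lemma}

\begin{proof}
Let $x\cdot u=y\cdot v=t\ne0$. The vectors $p=-2tx/|x|^2$ and $p'=-2ty/|y|^2$ are admissible, and the hypothesis becomes
\[
\mu|x|^2+\lambda|y|^2-2x^TMy\ge0 .
\]
By continuity this holds on the whole hyperplane $x\cdot u=y\cdot v$ of $\R^{2d}$. The quadratic form therefore has at most one negative eigenvalue. In singular bases of $M$ it splits into $2\times2$ blocks with determinants $\lambda\mu-s_i(M)^2$, so at most one of these is negative.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The case of a maximal torus}

Let $G$ be the diagonal torus of $SU(n)$, and let $H_0$ be any drift. Conjugation multiplies the entry $(H_0)_{jk}$ by $z_j\bar z_k$. In terms of the ratios $c_{jk}=H_{jk}/(H_0)_{jk}$, the orbitope is
\[
\mathcal C(\Gamma)=\conv\{(z_j\bar z_k)_{j\sim k}:|z_j|=1\},
\]
where $\Gamma$ is the graph of nonzero off-diagonal entries of $H_0$. This is the complex cut polytope of $\Gamma$. It also describes hopping Hamiltonians under local phase pulses~\cite{FKHK,KZMK} and, for complete graphs, mixed unitary Schur channels~\cite{KLPR}.

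\begin{theorem}\label{thm:torus}
Let $\Gamma$ have clique number $q\ge2$. For $\mathcal C(\Gamma)$ we have $T(c)\le\rho(|c_{jk}|)$ and $r=\kappa_q$. If $\Gamma$ is complete and $c_{jk}=-|c_{jk}|\eta_j\bar\eta_k$ for some phases $\eta_j$, then $T(c)=\rho(|c_{jk}|)$.
\end{theorem}

\begin{proof}
The bound on $T$ is Theorem~\ref{thm:martingale} with all $d_j=1$. Together with~\eqref{eq:Nik} it gives $r\ge\kappa_q$.

Let $\Gamma$ be complete, let $c$ be as in the statement, and suppose $c_{jk}/T=\E z_j\bar z_k$. For a nonnegative unit vector $x$ attaining $\rho(|c_{jk}|)$,
\[
0\le\E\Big|\sum_jx_j\bar\eta_jz_j\Big|^2=1-\frac{\rho(|c_{jk}|)}T .
\]
Hence $T(c)\ge\rho(|c_{jk}|)$.

For general $\Gamma$, apply the same computation inside a $q$-clique, to the target equal to $-1/(q-1)$ on the clique and $0$ elsewhere. This target has $T\ge1$ and Euclidean norm $\kappa_q$, so $r\le\kappa_q$.
\end{proof}

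\subsection{Qubit networks with $X$-controls}

\begin{proof}[Proof of Theorem~\ref{thm:X}]
If $\gamma=\delta\ne0$, the coefficients $c^+$ are absent. Put $c_{j0}=c_j$ and $c_{jk}=c^-_{jk}$. A common phase can be used to set $z_0=1$, so~\eqref{eq:KX} is $\mathcal C(\hat\Gamma)$. Item 1 now follows from Theorem~\ref{thm:torus}.

For item 2 we only need the phases $\eta_j$. On a forest they can be chosen edge by edge. For nonpositive coefficients take $\eta_j=1$. For nonnegative coefficients with bipartite support take $\eta_j=\pm1$ according to the side.

For item 3, suppose $\rho(w)\le1/2$ and identify $\C$ with $\R^2$. Let $b_{jk}$ be the real matrix of the map
\[
v\mapsto\tfrac12\big(c^-_{jk}v+c^+_{jk}\bar v\big).
\]
Its singular values are $\frac12\big||c^-_{jk}|\pm|c^+_{jk}|\big|$, so $\|b_{jk}\|_*=w_{jk}$. Apply Theorem~\ref{thm:martingale} with $d_j=2$ at the qubits, $d_0=1$, and
\[
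B_{jk}=2b_{jk},\qquad B_{j0}=(1+i)(\re c_j,\im c_j)^T .
\]
The nuclear norms are at most twice the weights $w$, so the hypothesis holds. If vertex $0$ is present, multiply all vectors by $\bar\zeta_0$ to make $\zeta_0=1$.

Now toss one fair coin, and set either $u_j=\re\zeta_j$ for all $j$ or $u_j=\im\zeta_j$ for all $j$. Then $|u_j|\le1$ and
\begin{equation}\label{eq:coin}
\E\,u_ju_k^T=\tfrac12\re\E\,\zeta_j\zeta_k^*=b_{jk}.
\end{equation}
If $\omega\ne0$, we also have $\E u_j=(\re c_j,\im c_j)^T$.

Let $z_j$ be $u_j$ viewed as a complex number. The matrix $u_ju_k^T$ is the map $v\mapsto\frac12(z_j\bar z_kv+z_jz_k\bar v)$. Hence $\E z_j\bar z_k=c^-_{jk}$ and $\E z_jz_k=c^+_{jk}$, and $\E z_j=c_j$ if $\omega\ne0$. By Lemma~\ref{lem:fill}, $c\in\cK$.
\end{proof}

\subsection{Qubit networks with $X,Y$ controls}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}, items 2 and 3]
Let $A=\beta\diag(1,1,0)$ and $\rho(\|a_{jk}\|_*)\le|\beta|$. Theorem~\ref{thm:martingale} gives unit vectors $\zeta_j\in\C^3$ with $\E\zeta_j\zeta_k^*=a_{jk}/\beta$. The $3\times2$ matrix $(\re\zeta_j,\im\zeta_j)$ has Frobenius norm $1$. By Lemma~\ref{lem:fill} it forms the first two columns of some $Q_j\in\conv SO(3)$. Then $Q_jAQ_k^T=\beta\re(\zeta_j\zeta_k^*)$, and taking expectations gives $a\in\cK_A$. The target $\beta e_1e_1^T$ on a single edge has $T\ge1$ by Proposition~\ref{prop:MT}, so the constant is optimal.

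For item 3, apply Theorem~\ref{thm:martingale} with $B_{jk}=2a_{jk}$ and toss a coin as in~\eqref{eq:coin}. This shows that
\begin{equation}\label{eq:IsingSpectral}
\rho(\|a_{jk}\|_*)\le\tfrac12\quad\Longrightarrow\quad a\in\cK_{\rm Is}.
\end{equation}
The condition is invariant under $a\mapsto-a$, so~\eqref{eq:toIsing} finishes the proof.
\end{proof}

In particular, $0$ is an interior point of $\cK_A$.

\begin{proof}[Proof of Theorem~\ref{thm:ball}, item 1, for bipartite graphs]
By~\eqref{eq:upper} it suffices to prove $h(W)\ge R\|W\|$ for $W\ne0$. Let $J,J'$ be the two sides of $\Gamma$.

We first reduce all couplings to a single one. Put $\theta=\sqrt3-1$ and $A'=R\diag(1,\theta,0)$. Since $R\le s_1$ and $\sqrt3R\le s_1+s_2-s_3$, Proposition~\ref{prop:MT} gives random rotations $Q,Q'$ with $A'=\E\,QAQ'^T$. For $j\in J$ and $k\in J'$,
\[
Q_jA'Q_k^T=\E\,(Q_jQ)A(Q_kQ')^T ,
\]
simultaneously on all edges. Hence $\cK_{A'}\subseteq\cK_A$.

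For $j\in J$, let $M_j$ be the $3\times3|J'|$ matrix with blocks $W_{jk}$, taken to be zero on non-edges. Put $S_i=\sum_{j\in J}s_i(M_j)^2$. Given orthonormal pairs $x_j,y_j\in\R^3$ for $j\in J$, set
\[
\xi=\sum_jM_j^Tx_j,\qquad\eta=\sum_jM_j^Ty_j .
\]
Let $v,v'$ be orthonormal vectors in $\R^{3|J'|}$. Each block $(v_k,v_k')$ is a $3\times2$ contraction. Use $(x_j,y_j)$ and $(v_k,v'_k)$ as the first two columns of $Q_j$ and $Q_k$, as Lemma~\ref{lem:fill} permits. This gives $h(W)\ge R(\xi\cdot v+\theta\,\eta\cdot v')$. In particular,
\begin{equation}\label{eq:bip}
h(W)\ge R(|\xi|+\theta|\eta|)\qquad\text{if }\xi\perp\eta .
\end{equation}

Choose the unit vectors $x_j$ to maximize $|\xi|$. Top left singular vectors with independent random signs give $\E|\xi|^2=S_1$, so the maximum satisfies $|\xi|^2\ge S_1$. At the maximum, the derivative in any direction $y\perp x_j$ vanishes, that is, $y^TM_j\xi=0$. Thus $\eta\perp\xi$ for every choice of $y_j\perp x_j$.

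The span of the two top left singular vectors of $M_j$ contains a unit vector $y_j\perp x_j$, and then $|M_j^Ty_j|\ge s_2(M_j)$. Averaging over signs again, we can choose the signs of the $y_j$ so that $|\eta|^2\ge S_2$.

Finally, $2\theta+\theta^2=2$ and $S_1\ge S_2\ge S_3$. By~\eqref{eq:bip},
\[
\frac{h(W)^2}{R^2}\ge\big(\sqrt{S_1}+\theta\sqrt{S_2}\big)^2\ge S_1+2S_2\ge S_1+S_2+S_3=\|W\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}, item 2]
We have $r\le R$ by~\eqref{eq:upper}, and the first inequality follows from $R\le s_1$ and $\kappa_q>1/\sqrt2$. By~\eqref{eq:toIsing}, it remains to show that the inradius of $\cK_{\rm Is}$ lies between $\kappa_q/\sqrt6$ and $\kappa_q/\sqrt3$. Let $h$ be the support function of $\cK_{\rm Is}$, and fix $W\ne0$.

Let $a_{jk}$ be the leading term of a singular value decomposition of $W_{jk}$, and put $\Sigma^2=\sum_{j\sim k}s_1(W_{jk})^2$. By~\eqref{eq:Nik} and~\eqref{eq:IsingSpectral}, $\kappa_qa/(2\Sigma)\in\cK_{\rm Is}$. Pairing with $W$ gives $h(W)\ge\kappa_q\Sigma/2$, that is,
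\begin{equation}\label{eq:s1}
\sum_{j\sim k}s_1(W_{jk})^2\le4h(W)^2/\kappa_q^2 .
\end{equation}

Next let unit vectors $u_j$ maximize $\sum_{j\sim k}u_j^TW_{jk}u_k$. Optimality at a single site gives $\sum_kW_{jk}u_k=\lambda_ju_j$ with $\lambda_j\ge0$, and so $\sum_j\lambda_j=2h(W)$. Move two adjacent vectors $u_j,u_k$ to unit vectors $u_j+p$ and $u_k+p'$. Since $u_j\cdot p=-|p|^2/2$ and $u_k\cdot p'=-|p'|^2/2$, the objective changes by
\[
p^TW_{jk}p'-\tfrac12\lambda_j|p|^2-\tfrac12\lambda_k|p'|^2\le0 .
\]
Lemma~\ref{lem:two} and~\eqref{eq:MS} yield
\begin{equation}\label{eq:s2}
\sum_{j\sim k}s_2(W_{jk})^2\le\sum_{j\sim k}\lambda_j\lambda_k\le h(W)^2/\kappa_q^2 .
\end{equation}
Adding~\eqref{eq:s1} and twice~\eqref{eq:s2} gives $\|W\|^2\le6h(W)^2/\kappa_q^2$, which is the lower bound.

For the upper bound, take $W_{jk}=-I$ on a $q$-clique and zero elsewhere. The objective is $\frac12(q-|\sum u_j|^2)\le q/2$, with the sum taken over the clique. Since $\|W\|^2=3q(q-1)/2$, we get $h(W)/\|W\|\le\kappa_q/\sqrt3$.
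\end{proof}

\appendix
\section{Proof of Theorems~\ref{thm:ball} and~\ref{thm:spectral} for the Heisenberg coupling}

Both statements are invariant under multiplying $A$ by a nonzero real number, so let $A=I$ and $R=1/\sqrt3$. The function to be maximized is
\[
f_W(Q)=\sum_{j\sim k}\langle W_{jk},Q_jQ_k^T\rangle .
\]
At a maximizer, put
\begin{equation}\label{eq:lambda}
\lambda_j=\sum_{k:\,k\sim j}\langle W_{jk},Q_jQ_k^T\rangle,\qquad\text{so that}\qquad\sum_j\lambda_j=2h(W).
\end{equation}
We write $\cof M$ for the cofactor matrix. It is multiplicative, it fixes rotations, and $\langle\cof M,M\rangle=3\det M$. Both proofs rest on the following inequality.

\begin{lemma}\label{lem:cof}
At every maximizer of $f_W$ we have $\lambda_j\ge0$, and on every edge
\[
0\le\|W_{jk}\|^2+2\langle\cof W_{jk},Q_jQ_k^T\rangle\le\lambda_j\lambda_k .
\]
\end{lemma}

\begin{proof}
Put $V_{jk}=Q_j^TW_{jk}Q_k$ and $\Lambda_j=\sum_kV_{jk}$, so that $\lambda_j=\tr\Lambda_j$. Fix an edge and write $V=V_{jk}$. Replacing $Q_j,Q_k$ by $Q_jO,Q_kO'$ cannot increase $f_W$. Therefore
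\begin{equation}\label{eq:pair}
\langle V,(O-I)(O'-I)^T\rangle\le\langle\Lambda_j,I-O\rangle+\langle\Lambda_k,I-O'\rangle
\qquad\text{for all }O,O'\in SO(3).
\end{equation}
Let $[n]$ be the matrix of the cross product with $n$. The rotation by $\phi$ about a unit vector $n$ is
\[
O=I+\sin\phi\,[n]-(1-\cos\phi)(I-nn^T).
\]
Taking $O'=I$ in~\eqref{eq:pair} shows that $\Lambda_j$ is symmetric and that $L_j:=\lambda_jI-\Lambda_j$ is positive semidefinite. Moreover,
\[
\langle\Lambda_j,I-O\rangle=(1-\cos\phi)\,n^TL_jn,\qquad\tr L_j=2\lambda_j .
\]
In particular $\lambda_j\ge0$. At an isolated vertex $\lambda_j=0$.

Choose a positively oriented orthonormal basis in which $V=S+\nu[e_3]$ with $S$ symmetric. Put
\[
t=\tr V,\qquad c=t-S_{33}+2i\nu,\qquad\ell_j=(L_j)_{33}.
\]
Identify $e_3^\perp$ with $\C$. If a matrix annihilates $e_3$ and multiplies this plane by $z$, its scalar product with $V$ is $\re(\bar cz)$.

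First take $O,O'$ to be rotations about $e_3$, acting on the plane as $1+p$ and $1+p'$. Then~\eqref{eq:pair} reads
\[
2\re(\bar c\,p\,\overline{p'})\le\ell_j|p|^2+\ell_k|p'|^2 .
\]
Apply Lemma~\ref{lem:two} with $d=2$ to multiplication by $c$, both of whose singular values equal $|c|$. We obtain
\begin{equation}\label{eq:axis}
|c|\le\sqrt{\ell_j\ell_k}.
\end{equation}

Next take $O=\exp(\varepsilon[\xi])$ and $O'=\exp(\varepsilon[\eta])$. Since $[\xi][\eta]^T=(\xi\cdot\eta)I-\eta\xi^T$, the terms of order $\varepsilon^2$ in~\eqref{eq:pair} give
\[
t\,\xi\cdot\eta-\eta^TV\xi\le\tfrac12\big(\xi^TL_j\xi+\eta^TL_k\eta\big).
\]
Put $\xi=se_l$, and let $\eta$ be $s^{-1}e_l$ rotated by $\phi$ about $e_3$. Summing over $l=1,2$ gives
\[
\re\big((2t-\bar c)e^{i\phi}\big)\le\tfrac12\big(s^2(2\lambda_j-\ell_j)+s^{-2}(2\lambda_k-\ell_k)\big).
\]
Optimizing over $\phi$ and $s>0$, we find
\begin{equation}\label{eq:plane}
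|2t-\bar c|\le\sqrt{(2\lambda_j-\ell_j)(2\lambda_k-\ell_k)} .
\end{equation}

Now $c+(2t-\bar c)=2t+4i\nu$. Adding~\eqref{eq:axis} and~\eqref{eq:plane}, and using the triangle and Cauchy--Schwarz inequalities, gives $t^2+4\nu^2\le\lambda_j\lambda_k$. Finally, $2\tr\cof V=t^2-\tr V^2$ and $\|V\|^2-\tr V^2=4\nu^2$. Hence
\[
t^2+4\nu^2=\|V\|^2+2\tr\cof V=\|W_{jk}\|^2+2\langle\cof W_{jk},Q_jQ_k^T\rangle .\qedhere
\]
\end{proof}

We apply the lemma at boundary points. Let $b\in\partial\cK$, and let $W\ne0$ be an outer normal at $b$. Write $b_{jk}=\E\,Q_jQ_k^T$ for a random configuration $Q$. Since $\E f_W(Q)=h(W)$, every configuration that occurs is a maximizer of $f_W$. The numbers $\lambda_j$ are now random, but their sum is always $2h(W)$.

\begin{proof}[Proof of Theorem~\ref{thm:ball}, item 1, for the Heisenberg coupling]
Let $b$ be a boundary point of least norm $r>0$. A supporting hyperplane at $b$ is tangent to the inscribed ball, so we may take $W=b$, and $h(W)=r^2$. Put $w_{jk}=\|W_{jk}\|$.

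Since $\E\,Q_jQ_k^T=W_{jk}$, taking expectations in Lemma~\ref{lem:cof} gives
\[
w_{jk}^2+6\det W_{jk}\le\E\lambda_j\lambda_k .
\]
Two applications of the inequality of arithmetic and geometric means give
\[
6|\det W_{jk}|\le\tfrac2{\sqrt3}w_{jk}^3\le\tfrac13w_{jk}^2+w_{jk}^4 .
\]
Summing over the edges, and using $\lambda_j\ge0$ and $\sum_j\lambda_j=2r^2$, we get
\[
\frac23r^2-\sum_{j\sim k}w_{jk}^4\le\E\sum_{j<k}\lambda_j\lambda_k=2r^4-\frac12\sum_j\E\lambda_j^2 .
\]
By~\eqref{eq:lambda}, $\E\lambda_j=\sum_kw_{jk}^2$, so $\E\lambda_j^2\ge\sum_kw_{jk}^4$. Hence $\frac12\sum_j\E\lambda_j^2\ge\sum_{j\sim k}w_{jk}^4$. It follows that $\frac23r^2\le2r^4$, that is, $r\ge1/\sqrt3$. The reverse inequality is~\eqref{eq:upper}.
\end{proof}

The spectral bound needs one more estimate, which concerns a single edge.

\begin{lemma}\label{lem:edge}
Let $M$ be a real $3\times3$ matrix, and let $O$ be a random rotation with mean $b$. Then
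\[
\langle M,b\rangle\le\sqrt3\,\|b\|\ \E\sqrt{\|M\|^2+2\langle\cof M,O\rangle}.
\]
\end{lemma}

\begin{proof}
Multiplying $M$ and $O$ on both sides by fixed rotations, we may assume $M=\diag(m_1,m_2,m_3)$. For the four sign vectors $\epsilon\in\{\pm1\}^3$ with $\epsilon_1\epsilon_2\epsilon_3=1$, put
\[
k_\epsilon=\sum_l\epsilon_lm_l,\qquad p_\epsilon=\frac14\Big(1+\sum_l\epsilon_lO_{ll}\Big),\qquad\bar p_\epsilon=\E p_\epsilon .
\]
A rotation has trace at least $-1$, and $\diag(\epsilon)O$ is a rotation, so $p_\epsilon\ge0$. Also $\sum_\epsilon p_\epsilon=1$ and $\sum_\epsilon p_\epsilon\epsilon_l=O_{ll}$. Therefore
\[
\langle M,b\rangle=\sum_\epsilon\bar p_\epsilon k_\epsilon,\qquad
\|M\|^2+2\langle\cof M,O\rangle=\sum_\epsilon p_\epsilon k_\epsilon^2\ge\Big(\sum_\epsilon p_\epsilon|k_\epsilon|\Big)^2 .
\]
It suffices to show that $\sum\bar p_\epsilon k_\epsilon\le\sqrt3\|b\|\sum\bar p_\epsilon|k_\epsilon|$.

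Since $\sum k_\epsilon=0$, the vector $k$ is a nonnegative combination of vectors $e_\epsilon-e_{\epsilon'}$ with $k_\epsilon>0>k_{\epsilon'}$. The vector $(|k_\epsilon|)$ is the same combination of the $e_\epsilon+e_{\epsilon'}$. So we only need $D\le\sqrt3\|b\|F$, where $D=\bar p_\epsilon-\bar p_{\epsilon'}$ and $F=\bar p_\epsilon+\bar p_{\epsilon'}\ge|D|$.

The other two probabilities sum to $1-F$, so
\[
\|b\|^2\ge\sum_lb_{ll}^2=4\sum_\epsilon\big(\bar p_\epsilon-\tfrac14\big)^2\ge2D^2+(2F-1)^2 .
\]
Using $F^2\ge D^2$, we conclude that
\[
3F^2\|b\|^2\ge D^2\big(6F^2+3(2F-1)^2\big)=D^2\big(1+2(3F-1)^2\big)\ge D^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}, item 1]
Let $b$ be any boundary point of $\cK$, with $W$ and $Q$ as above. Lemmas~\ref{lem:edge} and~\ref{lem:cof}, the definition of $\rho$, and~\eqref{eq:lambda} give
\[
h(W)=\sum_{j\sim k}\langle W_{jk},b_{jk}\rangle
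\le\sqrt3\,\E\sum_{j\sim k}\|b_{jk}\|\sqrt{\lambda_j\lambda_k}
\le\sqrt3\,\rho(\|b_{jk}\|)\,h(W).
\]
Since $0$ is an interior point, $h(W)>0$. Hence $\rho(\|b_{jk}\|)\ge1/\sqrt3$ on all of $\partial\cK$. Taking $b=a/T(a)$ for $a\ne0$ gives $T(a)\le\sqrt3\,\rho(\|a_{jk}\|)$.

The target $-I$ on a single edge has $T\ge3$ by Proposition~\ref{prop:MT}, and it has $\rho=\sqrt3$. So the constant is optimal.
\end{proof}

\end{document}
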